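\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Norm}[1]{\Bigl\lVert #1\Bigr\rVert}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\AR}{\mathcal{AR}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\cat}{{}^{\frown}}

\title[Banach spaces over high dimensional Ellentuck spaces]{A Short Proof of the Hierarchy Theorem for Banach Spaces over High Dimensional Ellentuck Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arias, Dobrinen, Gir\'on-Garnica and Mijares attached a Tsirelson type space $T_k(d,\theta)$ to the $k$-dimensional Ellentuck space. For $d\theta=d^{1/p}>1$ they showed that these spaces are $\ell_p$-saturated, contain $\ell_\infty^N$ uniformly when $k\ge2$, and form a strictly increasing chain under isometric embedding. A short, self-contained proof is given here. Both $\ell_p$-estimates are read off from $d$-adic subintervals of $[0,1)$. Strictness follows from a stronger fact about basis vectors alone: for $j<k$, every operator from $T_k(d,\theta)$ to $T_j(d,\theta)$ sends the basis to zero along the ideal $\Fin^{\otimes k}$.
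\end{abstract}

\maketitle

\section{Introduction}

Families of finite sets coming from Ramsey theory have long been used to build Banach spaces. The model is Tsirelson's space \cite{T}, in the form given by Figiel and Johnson \cite{FJ}, whose norm is obtained by repeatedly cutting a vector into successive pieces. Suppose that at most $d$ pieces are allowed and that each cut costs a factor $\theta$, with $1/d<\theta<1$. Bellenot \cite{B} proved that the resulting space is isomorphic to $\ell_p$, where $d\theta=d^{1/p}$. Argyros and Deliyanni \cite{AD} gave another proof; see also \cite{BD}.

Dobrinen \cite{D} extended the Ellentuck space to a sequence of topological Ramsey spaces $\cE_k$, in order to study the quotients $\mathcal P(\omega^k)/\Fin^{\otimes k}$ by the Fubini powers of the ideal of finite sets. Arias, Dobrinen, Gir\'on-Garnica and Mijares \cite{ADGM} then required the pieces in Bellenot's construction to be finite approximations to members of $\cE_k$. They obtained spaces $T_k(d,\theta)$, the first of which is Bellenot's, and proved the following.

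\begin{thm}[\cite{ADGM}]\label{main}
Let $d$ be a positive integer, let $1/d<\theta<1$, and let $d\theta=d^{1/p}$.
\begin{enumerate}
\item For $k\ge2$ and every $N$, the space $T_k(d,\theta)$ contains a copy of $\ell_\infty^N$ with constant $\theta(d-1)/(1-\theta)$.
\item Every closed infinite dimensional subspace of $T_k(d,\theta)$ contains a subspace isomorphic to $\ell_p$.
\item If $j<k$, then $T_k(d,\theta)$ is not isomorphic to a subspace of $T_j(d,\theta)$.
\item If $j<k$, then $T_j(d,\theta)$ is isometric to a subspace of $T_k(d,\theta)$.
\end{enumerate}
\end{thm}

The only earlier treatments we know of are \cite{ADGM} and the dissertation \cite{G}. Most of the work in \cite{ADGM} goes into (2) and (3), and we simplify it in three ways.

First, the upper $\ell_p$-estimate for block sequences is proved there by the method of \cite{AD}. One introduces a norming set, analyzes each functional, splits each block into an initial and a final part, runs a counting argument, and ends by applying Bellenot's theorem. We place the tree of cuts inside $[0,1)$ instead. Each block then occupies an interval, and the estimate follows, with the same constant, because an interval is covered by two $d$-adic intervals of comparable length. The lower estimate holds because an interval also \emph{contains} a $d$-adic interval of comparable length. Bellenot's theorem becomes a by-product.

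Second, (3) is proved in \cite{ADGM} through an auxiliary statement about embeddings of tails of subspaces into finite direct sums. We follow only the basis vectors, and measure the exceptional ones by $\Fin^{\otimes k}$. The direct sums disappear because an ideal is closed under finite unions, and the induction starts with operators of rank one. The conclusion is stronger, and the upper estimate for blocks is not used.

Third, one gliding hump lemma serves for both (2) and (3).

Several ingredients are taken from \cite{ADGM} and reproved here: the sets $X_v$, the argument for (1), the embedding in (4), and Lemma~\ref{sep}. The plan of descending the tree and playing $\ell_\infty^N$ against $\ell_p^N$ is also theirs. Norming trees are standard, and their representation by intervals is the device behind Kraft's inequality and the alphabetic codes of Gilbert and Moore \cite{GM}. The only result we quote is the Bessaga--Pe\l czy\'nski selection principle.

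Sections~\ref{s:ell} and \ref{s:space} contain the definitions. Part (1) is proved in Section~\ref{s:infty}, the $\ell_p$-estimates in Section~\ref{s:lp}, and parts (2), (3) and (4) in Sections~\ref{s:sat}, \ref{s:noniso} and \ref{s:embed}. Section~\ref{s:second} shows that the same proofs give (1)--(3) for the second family of spaces considered in \cite{ADGM}.

\section{High Dimensional Ellentuck Spaces}\label{s:ell}

Fix $k\ge1$. A \emph{node} is a non-decreasing sequence of at most $k$ elements of $\omega=\{0,1,\dots\}$, and a \emph{leaf} is a node of length $k$. Write $\Omega_{\le k}$ for the set of nodes and $\Omega_k$ for the set of leaves. A node $s$ has length $|s|$ and last entry $\max s$, where $\max()=0$. We write $s\sqsubset t$ if $s$ is a proper initial segment of $t$, and $t|i$ for the initial segment of $t$ of length $i$. The \emph{children} of $s$ are the nodes $s\cat(c)$, and $\tau[s]$ is the set of leaves $v\sqsupseteq s$.

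Put $s\prec t$ if $\max s<\max t$, or if $\max s=\max t$ and $s$ precedes $t$ lexicographically (proper initial segments come first). This order has type $\omega$, and $s\sqsubset t$ implies $s\prec t$. For sets of leaves, $E<F$ means that every element of $E$ precedes every element of $F$.

\begin{defn}[\cite{D,ADGM}]
An \emph{$\cE_k$-tree} is a map $\widehat X:\Omega_{\le k}\to\Omega_{\le k}$ preserving $\prec$ and $\sqsubset$. (It then preserves length.) The members of $\cE_k$ are the sets $\widehat X(\Omega_k)$, and $\AR^k$ consists of their non-empty finite $\prec$-initial segments.
\end{defn}

For a leaf $v$, let $X_v$ consist of $v$ and all leaves $w\ne v$ such that
\[
w_i>\max v\quad\text{at the first coordinate $i$ where }w_i\ne v_i .
\]
This is the set $X_v^{\max}$ of \cite{ADGM}.

\begin{lem}\label{cone}
The set $X_v$ belongs to $\cE_k$ and has least element $v$. It contains every $E\in\AR^k$ whose least element is $v$.
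\end{lem}

\begin{proof}
Define $\widehat X(t)$ by replacing each entry $t_i$ with $v_i$ if $t_i=0$, and with $\max v+t_i$ otherwise. This map preserves $\sqsubset$ and the lexicographic order. Also $\max\widehat X(t)=\max v+\max t$, unless $t$ is a string of zeros, in which case $\widehat X(t)\sqsubseteq v$. So $\widehat X$ preserves $\prec$, and it maps $\Omega_k$ onto $X_v$.

Now let $\widehat Y$ be an $\cE_k$-tree with $\widehat Y(0,\dots,0)=v$, and let $z=(0,\dots,0,1)\in\Omega_k$. The leaf $\widehat Y(z)$ follows $v$ and differs from it only in the last entry, so $\max\widehat Y(z)>\max v$. Let $u$ be a leaf whose first non-zero entry is $u_i$, and let $w=\widehat Y(u)$. Then $w$ agrees with $v$ before coordinate $i$. Since $z\preceq u|i$, we have $w_i=\max\widehat Y(u|i)\ge\max\widehat Y(z)>\max v$. Thus $w\in X_v$.
\end{proof}

\section{The Banach Space $T_k(d,\theta)$}\label{s:space}

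Let $(e_v)$ be the unit vector basis of $c_{00}(\Omega_k)$, ordered by $\prec$. Write $Ex$ for the restriction of $x$ to a set $E$ of leaves, and $P_sx$ for its restriction to $\tau[s]$. A sequence $E_1<\dots<E_m$ in $\AR^k$ is \emph{admissible} if $m\le d$.

\begin{defn}[\cite{ADGM}]
For $x\in c_{00}(\Omega_k)$, let $|x|_0=\norm{x}_\infty$ and
\begin{equation}\label{rec}
|x|_{n+1}=\max\Bigl\{|x|_n,\ \theta\max\Bigl\{\sum_{i=1}^m|E_ix|_n:(E_i)_{i=1}^m\text{ admissible}\Bigr\}\Bigr\}.
\end{equation}
The space $T_k=T_k(d,\theta)$ is the completion under $\norm{x}=\sup_n|x|_n$.
\end{defn}

If $d\theta\le1$, all these norms equal $\norm{\cdot}_\infty$. So we assume throughout that $d\theta=d^{1/p}>1$. With $1/p+1/q=1$, this reads
\[
\theta=d^{-1/q}.
\]
By induction each $|\cdot|_n$ is $1$-unconditional, so restrictions are contractive. Letting $n\to\infty$ in \eqref{rec} gives
\begin{equation}\label{adm}
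\theta\sum_i\norm{E_ix}\le\norm{x}\quad\text{for admissible }(E_i).
\end{equation}
As in \cite{AD}, H\"older's inequality gives $\theta\sum_i\norm{E_ix}_p\le\norm{x}_p$, so by induction $\norm{x}\le\norm{x}_p$. In particular, $(e_v)$ is a normalized weakly null sequence.

\section{Copies of $\ell_\infty^N$ in $T_k(d,\theta)$}\label{s:infty}

Put $C=\theta(d-1)/(1-\theta)$. Then $C>1$ and $\theta(C+d-1)=C$.

\begin{thm}\label{infty}
Let $s_1,\dots,s_N$ be distinct nodes of equal length, and let $M$ be their largest entry. If each $x_i\in c_{00}(\Omega_k)$ is supported in $\{v\in\tau[s_i]:\max v\ge M\}$, then
\[
\max_i\norm{x_i}\le\Norm{\sum_ix_i}\le C\max_i\norm{x_i}.
\]
\end{thm}

\begin{proof}
The first inequality is unconditionality. For the second, assume $\max_i\norm{x_i}=1$ and put $x=\sum_i x_i$. If $\max v\ge M$, the definition of $X_v$ shows that $X_v$ meets $\tau[s_i]$ only when $s_i\sqsubseteq v$, hence for at most one $i$. By Lemma~\ref{cone}, any $E\in\AR^k$ which begins after a point of $\supp x$ therefore has $\norm{Ex}\le1$. In an admissible sequence, this applies to every set after the first one that meets $\supp x$. So $|x|_{n+1}\le\max\{|x|_n,\theta(|x|_n+d-1)\}$, and $|x|_n\le C$ by induction.
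\end{proof}

For $k\ge2$, the vectors $e_{(i,N,\dots,N)}$ with $1\le i\le N$ give Theorem~\ref{main}(1).

\section{$\ell_p$-Estimates for Block Sequences}\label{s:lp}

Let $t$ be a node which is not a leaf, and let $\max t\le a<b$. The \emph{band} $B_t(a,b)$ is the set of leaves $t\cat u$ such that all entries of $u$ lie strictly between $a$ and $b$. A sequence $y_1,\dots,y_N$ is \emph{$t$-banded} if there are integers $\max t\le a_0<\dots<a_N$ with $\supp y_i\subseteq B_t(a_{i-1},a_i)$. Deleting terms, or adding up runs of consecutive terms, preserves this property.

\begin{thm}\label{lp}
Let $y_1,\dots,y_N\in c_{00}(\Omega_k)$.
\begin{enumerate}
\item If $(y_i)$ is $t$-banded, then $\norm{\sum_i y_i}\ge\frac\theta2\bigl(\sum_i\norm{y_i}^p\bigr)^{1/p}$.
\item If $\supp y_1<\dots<\supp y_N$, then $\norm{\sum_i y_i}\le\frac2\theta\bigl(\sum_i\norm{y_i}^p\bigr)^{1/p}$.
\end{enumerate}
\end{thm}

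For $k=1$ the norm is unchanged by an increasing relabeling of the coordinates, and $e_1,e_3,e_5,\dots$ is $()$-banded. So (1) yields $\frac\theta2\norm{x}_p\le\norm{x}\le\norm{x}_p$ on $T_1$, which is Bellenot's theorem.

A \emph{$d$-adic interval} is an interval $J=[rd^{-h},(r+1)d^{-h})\subseteq[0,1)$ with $r,h\in\omega$. Two such intervals are nested or disjoint. Each $J$ splits into $d$ equal $d$-adic \emph{parts} $J'$, and their lengths satisfy
\[
|J'|^{1/q}=\theta\,|J|^{1/q}.
\]
Thus passing to a part costs exactly as much as one cut in \eqref{rec}.

\subsection{The lower estimate}

\begin{lem}\label{band}
If $y_1,\dots,y_m$ are non-zero and $t$-banded, and $m\le d$, then $\norm{\sum_i y_i}\ge\theta\sum_i\norm{y_i}$.
\end{lem}

\begin{proof}
Let $v^i$ be the leaf $t\cat(a_{i-1}+1,\dots,a_{i-1}+1)$, and let $E_i=\{w\in X_{v^i}:\max w<a_i\}$. Then $E_i$ contains $B_t(a_{i-1},a_i)$, belongs to $\AR^k$ by Lemma~\ref{cone}, and consists of leaves $w$ with $a_{i-1}<\max w<a_i$. So $(E_i)$ is admissible, and \eqref{adm} applies.
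\end{proof}

\begin{proof}[Proof of Theorem~\ref{lp}(1)]
Assume that all $y_i\neq0$ and that $\sum_i\norm{y_i}^p=1$. Cut $[0,1)$ into consecutive intervals of lengths $\norm{y_i}^p$. The $i$-th one contains a $d$-adic interval $J_i$ with $|J_i|\ge\norm{y_i}^p/2d$. For $d$-adic $J$, put $y_J=\sum_{J_i\subseteq J}y_i$. We claim that
\[
\sum_{J_i\subseteq J}|J_i|^{1/q}\norm{y_i}\le|J|^{1/q}\norm{y_J}.
\]
This is trivial if $J$ is one of the $J_i$ or contains none of them, and so for all sufficiently short $J$. In the remaining case each $J_i\subseteq J$ lies in a part $J'$ of $J$, and Lemma~\ref{band}, applied to the non-zero $y_{J'}$, gives $\sum_{J'}|J'|^{1/q}\norm{y_{J'}}\le|J|^{1/q}\norm{y_J}$. So the claim passes from the parts of $J$ to $J$. For $J=[0,1)$ it gives
\[
\Norm{\sum_iy_i}\ge(2d)^{-1/q}\sum_i\norm{y_i}^{p/q+1}=(2d)^{-1/q}\ge\theta/2.\qedhere
\]
\end{proof}

\subsection{The upper estimate}

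\begin{lem}\label{code}
For each $x\in c_{00}(\Omega_k)$ and each $n$, there are finitely many leaves $v$ and disjoint $d$-adic intervals $J_v$, arranged from left to right in the order $\prec$, such that
\begin{enumerate}
\item[(a)] $|x|_n=\sum_v|J_v|^{1/q}|x(v)|$;
\item[(b)] $\sum_{J_v\subseteq J}|J_v|^{1/q}|y(v)|\le|J|^{1/q}\norm{y}$ for all $d$-adic $J$ and all $y\in c_{00}(\Omega_k)$.
\end{enumerate}
\end{lem}

\begin{proof}
For $n=0$, take one leaf $v$ with $|x(v)|=|x|_0$, and $J_v=[0,1)$. If $|x|_{n+1}=|x|_n$, keep the same family. Otherwise $|x|_{n+1}=\theta\sum_{i}|E_ix|_n$ with $(E_i)$ admissible. Take a family for each $|E_ix|_n$ and delete its leaves outside $E_i$, which affects neither (a) nor (b). Move the $i$-th family into the $i$-th part of $[0,1)$ by the increasing affine map. This multiplies each $|J|^{1/q}$ by $\theta$. So the union of the families satisfies (a), and it inherits (b) for $J\ne[0,1)$. For $J=[0,1)$, apply (b) for the $i$-th family to $E_iy$. The sum is then at most $\theta\sum_i\norm{E_iy}\le\norm{y}$.
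\end{proof}

\begin{proof}[Proof of Theorem~\ref{lp}(2)]
Fix $n$, and apply Lemma~\ref{code} to $x=\sum_i y_i$. Let $U_i$ be the convex hull of the intervals $J_v$ with $v\in\supp y_i$, ignoring those $i$ for which there are none. The $U_i$ are disjoint, so $\sum_i|U_i|\le1$. If $d^{-h-1}<|U_i|\le d^{-h}$, then $U_i$ meets at most two $d$-adic intervals of length $d^{-h}$, and each $J_v\subseteq U_i$ lies in one of them. By (b),
\[
\sum_v|J_v|^{1/q}|y_i(v)|\le2d^{-h/q}\norm{y_i}\le\frac2\theta\,|U_i|^{1/q}\norm{y_i}.
\]
Sum over $i$. By (a) and H\"older's inequality, $|x|_n\le\frac2\theta\bigl(\sum_i\norm{y_i}^p\bigr)^{1/p}$.
\end{proof}

\section{Saturation by $\ell_p$}\label{s:sat}

Let $t$ be a node which is not a leaf, and let $\delta>0$. Say that a set $Y\subseteq T_k$ is \emph{$\delta$-escaping at $t$} if, for every finite set $F$ of children of $t$ and every $\eta>0$, some $y\in Y$ satisfies
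\[
\norm{P_ty}>\delta\qquad\text{and}\qquad\norm{P_{t'}y}\le\eta\quad(t'\in F).
\]

\begin{lem}\label{hump}
Let $Y_1,Y_2,\dots$ be a finite or infinite list of sets which are $\delta$-escaping at $t$. There are $y_i\in Y_i$ such that $\norm{\sum_i c_iy_i}\ge\frac{\theta\delta}8\norm{c}_p$ for all finitely supported scalar sequences $c$.
\end{lem}

\begin{proof}
If $F_a$ is the finite set of children of $t$ with last entry at most $a$, then
\[
\lim_{b\to\infty}B_t(a,b)y=P_ty-\sum_{t'\in F_a}P_{t'}y\qquad(y\in T_k,\ a\ge\max t).
\]
Start with $a_0=\max t$. Given $a_{i-1}$, we can therefore choose $y_i\in Y_i$ with $\norm{P_ty_i}>\delta$, and then $a_i>a_{i-1}$, so that $z_i=B_t(a_{i-1},a_i)y_i$ satisfies $\norm{P_ty_i-z_i}<2^{-i}\theta\delta/8$. Then $\norm{z_i}>\delta/2$, and Theorem~\ref{lp}(1) gives
\[
\Norm{\sum_i c_iy_i}\ge\Norm{\sum_i c_iP_ty_i}\ge\frac{\theta\delta}4\norm{c}_p-\frac{\theta\delta}8\norm{c}_\infty\ge\frac{\theta\delta}8\norm{c}_p.\qedhere
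\]
\end{proof}

\begin{thm}\label{sat}
Every normalized block sequence $(x_n)$ in $T_k$ has a subsequence equivalent to the unit vector basis of $\ell_p$.
\end{thm}

\begin{proof}
Take a node $t$ of maximal length such that $\norm{P_tx_n}\not\to0$. The empty node has this property and no leaf does. By maximality, $Y=\{x_1,x_2,\dots\}$ is $\delta$-escaping at $t$ for some $\delta>0$. Lemma~\ref{hump}, with all $Y_i=Y$, gives infinitely many terms of $(x_n)$ with a lower $\ell_p$-estimate, which forces them to be distinct. Theorem~\ref{lp}(2) gives the upper estimate. Neither estimate depends on the order of the terms.
\end{proof}

Every closed infinite dimensional subspace of a space with a basis contains a basic sequence equivalent to a normalized block sequence \cite[Proposition 1.a.11]{LT}. So Theorem~\ref{main}(2) follows.

\section{$T_k(d,\theta)$ does not embed into $T_j(d,\theta)$ for $j<k$}\label{s:noniso}

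We define by downward recursion on $|s|$ when a set $S\subseteq\Omega_k$ is \emph{$s$-small}. If $s$ is a leaf, this means that $s\notin S$. Otherwise it means that $S$ is $s'$-small for all but finitely many children $s'$ of $s$. The $()$-small sets form the ideal $\Fin^{\otimes k}$, restricted to $\Omega_k$.

By induction, subsets and finite unions of $s$-small sets are $s$-small, the complement of $\tau[s]$ is $s$-small, and $\Omega_k$ is not. If $s$ is not a leaf, every finite set is $s$-small, since it misses $\tau[s']$ for all but finitely many children $s'$.

\begin{thm}\label{null}
Let $j<k$, and let $A:T_k\to T_j$ be a bounded operator. For every $\delta>0$, the set $\{v:\norm{Ae_v}>\delta\}$ is $()$-small. In particular $\inf_v\norm{Ae_v}=0$, so $A$ is not an isomorphic embedding.
\end{thm}

\begin{proof}
For $t\in\Omega_{\le j}$, put $S(t,\delta)=\{v\in\Omega_k:\norm{P_tAe_v}>\delta\}$. We show that $S(t,\delta)$ is $s$-small for all $\delta>0$ and all $s\in\Omega_{\le k}$ with $|s|=|t|$, by downward induction on this common length. Length $0$ is the theorem.

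If $|t|=j$, then $P_tA$ has rank at most one. As $(e_v)$ is weakly null, $S(t,\delta)$ is finite. It is $s$-small because $|s|=j<k$.

Let $|t|<j$, and suppose that $S(t,\delta)$ is not $s$-small. Given $N$, choose distinct children $s_1,\dots,s_N$ of $s$ such that $S(t,\delta)$ is not $s_i$-small for any $i$. They are not leaves, as $|s_i|\le j<k$. Let $M$ be their largest entry, and put
\[
V_i=\{v\in\tau[s_i]:\max v\ge M\}.
\]
Only finitely many leaves have $\max v<M$, so $\Omega_k\setminus V_i$ is $s_i$-small. By the induction hypothesis, so is $S(t',\eta)$ for each child $t'$ of $t$ and each $\eta>0$. Finitely many of these sets cannot cover $S(t,\delta)$. This says exactly that $\{Ae_v:v\in V_i\}$ is $\delta$-escaping at $t$. By Lemma~\ref{hump} in $T_j$ and Theorem~\ref{infty} in $T_k$, there are $v^i\in V_i$ with
\[
\frac{\theta\delta}8N^{1/p}\le\Norm{A\sum_{i=1}^Ne_{v^i}}\le C\norm{A}.
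\]
This is impossible for large $N$.
\end{proof}

This proves Theorem~\ref{main}(3).

\section{Isometric copies of $T_j(d,\theta)$ in $T_k(d,\theta)$}\label{s:embed}

The next result contains Theorem~\ref{main}(4).

\begin{thm}
Let $1\le j<k$, and let $s\in\Omega_{\le k}$ have length $k-j$. Then $P_sT_k$ is isometric to $T_j$.
\end{thm}

\begin{proof}
Put $a=\max s$. The map $\phi(v)=s\cat(a+v_1,\dots,a+v_j)$ is a $\prec$-increasing bijection of $\Omega_j$ onto $\tau[s]$. Let $\Phi e_v=e_{\phi(v)}$. Directly from the definition, $\phi^{-1}(X_{\phi(v)})=X_v$. If $u\notin\tau[s]$, then all members of $\tau[s]$ first differ from $u$ at the same coordinate and have the same entry there. So $\phi^{-1}(X_u)$ is either empty or equal to $\Omega_j=X_{(0,\dots,0)}$.

Call the non-empty finite initial segments of the sets $X_v$ \emph{full}. By Lemma~\ref{cone}, full sets are in $\AR^k$, and every member of $\AR^k$ lies in a full set with the same least and greatest elements. So only full sets are needed in \eqref{rec}, for $k$ and likewise for $j$.

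By the first paragraph, $\phi^{-1}$ takes an admissible sequence of full sets in $\Omega_k$ to one in $\Omega_j$, once empty sets are deleted. Every such sequence in $\Omega_j$ arises in this way, because the full set with endpoints $v,w$ is the preimage of the full set with endpoints $\phi(v),\phi(w)$. Since $E\Phi x=\Phi(\phi^{-1}(E)x)$, induction on $n$ gives $|\Phi x|_n=|x|_n$.
\end{proof}

\section{The Banach space $T(\cA_d^k,\theta)$}\label{s:second}

The space $T(\cA_d^k,\theta)$ of \cite{ADGM} is defined by the same recursion \eqref{rec}, but with fewer sequences. An admissible sequence $(E_i)_{i=1}^m$ is allowed only if there is $\{w^1\prec\dots\prec w^m\}\in\AR^k$ with
\[
w^1\preceq E_1\prec w^2\preceq E_2\prec\dots\prec w^m\preceq E_m .
\]

\begin{lem}\label{sep}
For integers $0\le c_1<c_2<\cdots$, there is $\{w^1\prec w^2\prec\cdots\}\in\cE_k$ with $\max w^n=c_n$ for all $n$.
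\end{lem}

\begin{proof}
For a non-empty node $t$, let $\bar t$ be the leaf obtained by repeating its last entry, and let $g(t)=c_n$ if $\bar t$ is the $n$-th leaf. If $s\prec t$, then either $\bar s\prec\bar t$, or $\bar s=\bar t$ and $s\sqsubset t$. Hence $\widehat X(t)=(g(t|1),g(t|2),\dots,g(t))$, with $\widehat X()=()$, defines an $\cE_k$-tree. It sends the $n$-th leaf to a leaf ending in $c_n$.
\end{proof}

\begin{thm}
Parts (1)--(3) of Theorem~\ref{main} hold for the spaces $T(\cA_d^k,\theta)$.
\end{thm}

\begin{proof}
In Sections~\ref{s:space}--\ref{s:noniso}, admissible sequences are produced only in Lemma~\ref{band}. Everywhere else they come from the recursion itself. The sets $E_i$ in that lemma consist of leaves $w$ with $a_{i-1}<\max w<a_i$, so Lemma~\ref{sep} with $c_i=a_{i-1}$ supplies the required $w^i$. All the proofs therefore apply unchanged.
\end{proof}

\section{Further Directions}

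In Theorem~\ref{null}, the domain enters only through Theorem~\ref{infty} and the weak nullity of the basis, and the range only through Lemma~\ref{hump}. So the two spaces may have different parameters, and each may come from either family. Since the small sets form an ideal, $T_k(d,\theta)$ does not even embed into a finite direct sum of such spaces with indices $j<k$.

Our arguments do not decide the question from \cite{ADGM} of whether $T(\cA_d^j,\theta)$ embeds isometrically into $T(\cA_d^k,\theta)$ for $j<k$. That paper also asks about the analogous spaces $T_\alpha(d,\theta)$ for countable ordinals $\alpha$. The definition of small sets makes sense on well-founded trees of any countable rank, which suggests the following.

\begin{question}
For $\beta<\alpha<\omega_1$, does every operator from $T_\alpha(d,\theta)$ to $T_\beta(d,\theta)$ send the basis to zero along $\Fin^{\otimes\alpha}$?
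\end{question}

\end{document}
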